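# A Universal Lindblad Embedding for Coarse-Grained Binary-State Dynamics with Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Qiu and Zheng model the left/right symbols of a chaotic bistable oscillator by a Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) generator. Their construction covers first-order chains with $P_{LR}+P_{RL}<1$, and they caution that a generator may fail to exist once memory is included. We show that a generator always exists if hidden levels are allowed. A stationary process is the exact record of periodic basis measurements on a finite-dimensional, time-independent GKSL semigroup if and only if it is a function of a finite Markov chain. We also determine the worst-case number of levels. For first-order binary chains it is exactly three. For each fixed order $k\ge2$ it is $\Theta(\ln(1/\varepsilon))$, where $\varepsilon$ bounds the nonzero transition probabilities from below. Finally, a generator with just one level per $k$-symbol word exists if and only if the word transition matrix is doubly stochastic.

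## 1. Introduction

Sampling a driven bistable oscillator once per forcing period $T$ and noting the occupied well produces a sequence of symbols $L$ and $R$. Qiu and Zheng [1] describe such sequences by a two-level GKSL generator with two switching rates. When tests reveal memory, they propose enlarging the state space to words such as $LL,LR,RL,RR$.

Three difficulties remain. First, **anticorrelated switching** is excluded, because the two-rate model requires $P_{LR}+P_{RL}<1$. Second, **memory and forbidden words** come with no existence theorem, and [1] recommends discrete-time Kraus maps when the matrix logarithm is not a rate matrix. Third, **the necessary dimension** is unknown.

We address all three by keeping the generator time-independent and allowing several basis states to carry the same symbol. As in [1], the density matrix is a representation of classical statistics.

### 1.1 Related work and positioning

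A two-state stochastic matrix has a classical generator exactly when its determinant is positive [2]. Owen, Kolchinsky and Wolpert [3] implement arbitrary stochastic matrices with hidden states, using time-dependent rates and a limit. Korzekwa and Lostaglio [4] introduced quantum embeddability and showed that time-dependent Lindbladians reach every $2\times2$ stochastic matrix.

The closest work is that of Shahbeigi et al. [5], who treat time-independent Lindbladians without hidden levels. They construct embeddable families, classify the embeddable deterministic matrices, and show that a set of positive measure is not embeddable, already in dimension two.

Hidden quantum Markov models [6] reproduce hidden Markov processes by applying a general instrument at each step. Elliott and Gu [7] realize discrete-time processes as GKSL jump records, with symbols emitted at random times. Here the symbols appear at the fixed times $T,2T,\dots$, and the readout is one fixed rank-one projective measurement.

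Our construction uses the intertwining method of Rogers and Pitman [8], and an auxiliary dephasing register in the spirit of [9]. Our lower bound adapts the occupation-operator argument of monitored quantum recurrence [10,11]. Lemma 4.1 is a relative of the invariance of decoherence-free subalgebras [12].

### 1.2 Contributions and paper organization

First, we give an **exact characterization** of the stationary processes that have a GKSL model. No positivity assumption, spectral condition or limit of generators is involved. Second, we obtain **matching upper and lower bounds** on the dimension at each fixed Markov order. Third, we decide when the **word model** proposed in [1] exists.

Section 2 defines the models and states the main theorem. Section 3 gives the constructions and Section 4 the obstructions. Section 5 discusses limitations and Section 6 concludes. The appendices contain the two longer proofs.

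## 2. Methods: Model setup

### 2.1 Stroboscopic GKSL models

Stochastic matrices act on row vectors. We write $\mathcal E_t=e^{t\mathcal L}$ and $\mathcal E=\mathcal E_T$, where

$$\mathcal L(\rho)=-i[H,\rho]+\sum_a\Big(J_a\rho J_a^\dagger-\tfrac12\{J_a^\dagger J_a,\rho\}\Big).$$

**Definition 2.1 (Model).** A *$D$-level model* consists of a generator $\mathcal L$ on $\mathbb C^D$, an orthonormal basis $\{|\beta\rangle\}$, a label for each basis vector, and an initial distribution on the basis. The basis is measured at times $0,T,2T,\dots$. The outcomes form a Markov chain with transition matrix

$$M(\beta,\beta')=\langle\beta'|\,\mathcal E(|\beta\rangle\langle\beta|)\,|\beta'\rangle .$$

The *record* is the sequence of their labels. A process *has a model* if its law is exactly that of a record.

We call a matrix $M$ of this form *generated*. Permutation matrices are generated, since every unitary has a Hamiltonian. Direct sums and tensor products of generated matrices are generated.

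**Remark 2.2.** If a record is stationary, the initial distribution can be taken stationary for $M$. Indeed, a Cesàro limit of the outcome distributions is stationary and gives the same record.

### 2.2 Main theorem

Consider the stationary binary Markov chains of order at most $k$ whose nonzero transition probabilities are at least $\varepsilon$. Let $D_k(\varepsilon)$ be the least $D$ such that each of them has a model with at most $D$ levels.

**Theorem 2.3 (Universal embedding and its cost).** *Let $0<\varepsilon\le1/2$ and $\Lambda=\ln(1/\varepsilon)$. There is an absolute constant $C$ for which the following hold.*

*(a) A stationary finite-alphabet process has a model if and only if it is a function of a stationary finite Markov chain.*

*(b) A stationary chain on $n$ states whose nonzero transition probabilities are at least $\varepsilon$ has a model with at most $Cn^{34}\Lambda$ levels.*

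*(c) $D_1(\varepsilon)=3$. For $k\ge2$ and $\varepsilon<1/e$,*

$$e\,(\Lambda-\ln\Lambda-1)\ \le\ D_k(\varepsilon)\ \le\ C\,2^{34k}\Lambda .$$

## 3. Results: Analytical construction

### 3.1 Three levels for first-order chains

**Proposition 3.1.** *Every stationary first-order binary chain has a model with at most three levels. Two levels do not suffice when $P_{LL}=0$ and $0<P_{RL}<1$.*

*Proof.* Put $a=P_{LL}$ and $p=P_{RL}$. Exchanging the symbols if necessary, assume $a+p\le1$. If $a=p=0$, the process is constant. If $a=0$ and $p=1$, use the two-level swap.

Otherwise $0<a+2p<2$. Take orthonormal vectors $|L\rangle,|u\rangle,|s\rangle$. Measure in the basis $|L\rangle$, $(|u\rangle\pm|s\rangle)/\sqrt2$, and label the last two vectors $R$. Let $H$ rotate the real plane of $|L\rangle,|u\rangle$ at angular speed $\vartheta/T$, so that

$$|\chi\rangle:=e^{iHT}|L\rangle=\cos\vartheta\,|L\rangle+\sin\vartheta\,|u\rangle .$$

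If $a+2p\le1$, use the jump operators $\sqrt\gamma\,|s\rangle\langle L|$ and $\sqrt\gamma\,|s\rangle\langle u|$. Then $\mathcal E^*(|L\rangle\langle L|)=e^{-\gamma T}|\chi\rangle\langle\chi|$. Choose $e^{-\gamma T}=a+2p$ and $\cos^2\vartheta=a/(a+2p)$.

If $a+2p>1$, use the single jump operator $\sqrt\gamma\,|\chi\rangle\langle s|$. Then

$$\mathcal E^*(|L\rangle\langle L|)=|\chi\rangle\langle\chi|+r|s\rangle\langle s|,\qquad r=\int_0^T\gamma e^{-\gamma t}\cos^2(\vartheta t/T)\,dt .$$

Choose $\cos^2\vartheta=a$. Since $r$ is continuous in $\gamma$, vanishes at $\gamma=0$ and tends to $1$ as $\gamma\to\infty$, we can arrange $r=a+2p-1$.

In both cases the next label is $L$ with probability $a$ from $|L\rangle$, and with probability $p$ from either $R$ vector.

For the last claim, a two-level model would have $M=P$. Theorem 1 of [5] shows that a $2\times2$ stochastic matrix with one diagonal entry zero and the other in $(0,1)$ is not generated. ∎

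### 3.2 Exact resets at finite rate

No finite classical rate erases a bit completely. The generator of [1] does so when it is read in a tilted basis.

**Lemma 3.2 (Exact reset).** *A $2\times2$ stochastic matrix with identical, strictly positive rows is generated.*

*Proof.* Use amplitude damping at rate $\Gamma$ toward a unit Bloch vector $\hat n$, together with precession about $\hat n$ through the angle $\pi$ in time $T$. With $\eta=e^{-\Gamma T/2}$, the Bloch vector evolves as

$$\mathbf m\mapsto\eta^2\mathbf m_\parallel-\eta\,\mathbf m_\perp+(1-\eta^2)\hat n .$$

Starting from $\pm\hat z$, the final $z$-component is

$$\pm\big(\eta^2n_z^2-\eta(1-n_z^2)\big)+(1-\eta^2)n_z .$$

The first term vanishes when $n_z^2=1/(1+\eta)$. The second then takes every value in $(-1,1)$ as $\eta$ ranges over $(0,1]$ and $n_z$ takes either sign. ∎

### 3.3 Mixing by the choice of basis

Let $X$ be a finite set of labelled *sites*, and let $N\ge2$ be an integer. A stochastic matrix $W$ on $X$ is *$(b,N)$-mixing* if:

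- it is block diagonal, with blocks of at most $b$ sites;
- the label is constant on each block;
- every entry of $W-\mathbb I/N$ inside a block is strictly positive.

**Lemma 3.3 (Mixing).** *Let $K$ be generated and let $W$ be $(b,N)$-mixing. If the labels of a chain with transition matrix $KW$ form a stationary process, that process has a model with at most $4|X|(bN)^3$ levels.*

The proof is in Appendix A. It remains to solve a classical design problem.

**Proposition 3.4 (Hidden chain).** *Let $P$ be irreducible on $n\ge2$ states, with nonzero entries at least $\varepsilon$. There are a set $X$ of $O(n^4\Lambda)$ sites labelled by these states, a generated matrix $K$, and a $(4n^4,512n^6)$-mixing matrix $W$ with the following property. For a suitable initial distribution, the labels of the $KW$-chain form the stationary $P$-chain.*

The proof is in Appendix B.

**Remark 3.5 (Origin of the logarithm).** Mixing leaves at least a fraction $1/N$ of the mass at each site. The permutation part of $K$ must eventually carry that residue through the rare transitions of $P$. We first send it along a line of $O(n\Lambda)$ likely transitions, where it decays geometrically. Reset registers supply the weights along the line, so the block size does not grow with $\Lambda$.

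*Proof of Theorem 2.3(a), (b) and the upper bounds in (c).* The "only if" in (a) follows from Remark 2.2. For an irreducible chain, Lemma 3.3 and Proposition 3.4 give $O(n^4\Lambda\cdot n^{30})$ levels. A general stationary chain is a mixture of irreducible ones, and we take the direct sum of their models. This proves (b), and relabelling proves (a). A binary chain of order $k$ is a function of a chain on at most $2^k$ words. Proposition 3.1 gives $D_1(\varepsilon)=3$, with $P_{LL}=0$, $P_{RL}=1/2$ as a witness. ∎

## 4. Results: Obstructions and dimension bounds

### 4.1 Persistence of perfect distinguishability

**Lemma 4.1.** *Let $\Pi$ project onto a subspace $\mathcal H_+$ such that $\mathcal E(\Pi)$ is supported in $\mathcal H_+$. Let $Q_0\le\Pi$ be a projector such that $\mathcal E(Q_0)$ and $\mathcal E(\Pi-Q_0)$ have orthogonal supports. Let $Q_k$ be the support projector of $\mathcal E^k(Q_0)$. Then $\mathcal E^k(\Pi-Q_0)$ has support projector $\Pi-Q_k$. Moreover, every Kraus operator $V$ of $\mathcal E$ satisfies*

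$$VQ_k=Q_{k+1}V\quad\text{on }\mathcal H_+,\qquad k\ge0. \tag{1}$$

*Proof.* A channel cannot make non-orthogonal states orthogonal. Since $\mathcal E=\mathcal E_{T-t}\mathcal E_t$, the function

$$t\mapsto\operatorname{Tr}\big[\mathcal E_t(Q_0)\,\mathcal E_t(\Pi-Q_0)\big]$$

vanishes on $[0,T]$. It is analytic, so it vanishes for all $t$.

The Dyson expansion gives $\mathcal E_t(Y)\ge e^{tG}Ye^{tG^\dagger}$ for $Y\ge0$, where $G=-iH-\frac12\sum_aJ_a^\dagger J_a$. Hence $\mathcal E_t$ does not decrease the rank of positive operators. At time $kT$ the two supports are orthogonal and lie in $\mathcal H_+$, so they fill it. Finally, $V$ maps each of them into its successor, which is (1). ∎

### 4.2 The word model

For a binary chain of order $k$ with transition probabilities $p(x\mid w)$, the *word matrix* sends $w_1\cdots w_k$ to $w_2\cdots w_kx$ with probability $p(x\mid w)$.

**Theorem 4.2.** *For $k\ge2$, the word matrix is generated if and only if it is doubly stochastic, that is,*

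$$p(R\mid Lv)+p(R\mid Rv)=1\qquad\text{for all }v\in\{L,R\}^{k-1}.$$

*Proof.* Suppose it is generated. The states $Lv,Rv$ are sent into the span of $vL,vR$, and all other words are sent into its orthogonal complement. Lemma 4.1 therefore applies with $\Pi=\mathbb I$ and $Q_0$ projecting onto the span of $Lv,Rv$. Then $Q_1$ projects onto the span of $vL,vR$.

Words with different suffixes of length $k-1$ have orthogonal images under $\mathcal E$. Distinct words with the same suffix have different prefixes of length $k-1$. For a suitable $v$, one lies under $Q_1$ and the other under $\mathbb I-Q_1$, so their images are orthogonal by (1).

The $2^k$ images are thus mutually orthogonal in dimension $2^k$. They must be pure and sum to $\mathbb I$, so the matrix is doubly stochastic.

Conversely, a doubly stochastic word matrix is, after permuting columns, a direct sum of doubly stochastic $2\times2$ blocks. Each block is the entrywise square of a rotation, so a Hamiltonian generates the matrix. ∎

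The four-level extension proposed in [1] therefore exists only on a set of measure zero.

### 4.3 A logarithmic lower bound

Consider a stationary binary process in which $R$ occurs almost surely and every run of $R$'s has length exactly two. Given that a run ends at time $0$, let $\tau$ be the time at which the next run starts.

**Theorem 4.3.** *If $\Pr(\tau=t)\le\varepsilon$ for all $t$, then every model of this process satisfies*

$$D\ \ge\ e\,z\ln\frac{1-z}{\varepsilon}\qquad(0<z<1).$$

*Proof.* Take the outcome chain stationary and two-sided, with one-time distribution $\mu$. Let $\mathcal H_+$ be spanned by the basis vectors with $\mu(\beta)>0$. The channel $\mathcal E$ preserves states supported there, and we restrict all operators and Kraus operators to $\mathcal H_+$.

**Step 1: two kinds of $R$ state.** Given an outcome $\beta$ labelled $R$, exactly one of the two neighbouring symbols is $R$. These symbols are conditionally independent given $\beta$, so each is determined by $\beta$. The $R$ states therefore split into a set $\mathcal A_0$ that starts runs and a set $\mathcal A_1$ that ends them.

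The chain always moves from $\mathcal A_0$ to $\mathcal A_1$, and it enters $\mathcal A_1$ only from $\mathcal A_0$. Lemma 4.1 applies, with $Q_0$ and $Q_1$ projecting onto these two sets.

**Step 2: a bounded occupation operator.** Let $\rho_0$ be the diagonal state given by $\mu$ conditioned on $\mathcal A_1$. Define an auxiliary evolution, without basis measurements, by

$$\rho_{k+1}=\mathcal E\big((\mathbb I-Q_0)\rho_k(\mathbb I-Q_0)\big).$$

Put $C_0=\mathbb I$ and $C_k=(\mathbb I-Q_1)\cdots(\mathbb I-Q_k)$. By (1) and induction, $\rho_k=C_k\,\mathcal E^k(\rho_0)\,C_k^\dagger$. The state $\mathcal E^k(\rho_0)$ is supported under $Q_{k+1}$, so

$$\rho_k\le C_kQ_{k+1}C_k^\dagger=C_kC_k^\dagger-C_{k+1}C_{k+1}^\dagger .$$

The sum telescopes, giving $Y:=\sum_{k\ge0}\rho_k\le\mathbb I$. With $Y'=(\mathbb I-Q_0)Y(\mathbb I-Q_0)$, we have

$$Y=\rho_0+\mathcal E(Y'),\qquad 0\le Y'\le\mathbb I. \tag{2}$$

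**Step 3: comparison with the measured chain.** Let $h(\beta)=\mathbb E_\beta[z^{\tau_0}]$, where $\tau_0\ge0$ is the hitting time of $\mathcal A_0$ by the outcome chain. By stationarity, runs recur almost surely, so $h>0$. Also $h=1$ on $\mathcal A_0$, and $Mh\le h/z$ everywhere.

Regard $h$ as a diagonal operator and put $g=\ln h$. Since $g$ vanishes on $\mathcal A_0$, we have $\operatorname{Tr}(gY)=\operatorname{Tr}(gY')$. Then (2) gives

$$
\begin{aligned}
-\operatorname{Tr}(\rho_0g)&=\operatorname{Tr}\big[Y'(\mathcal E^*g-g)\big]\le\operatorname{Tr}(\mathcal E^*g-g)_+\\
&\le e^{-1}\operatorname{Tr}\exp(\mathcal E^*g-g)\\
&\le e^{-1}\operatorname{Tr}\exp(\ln\mathcal E^*h-\ln h)\\
&\le e^{-1}\operatorname{Tr}\big[\mathcal E^*(h)\,h^{-1}\big]
=e^{-1}\sum_\beta\frac{(Mh)(\beta)}{h(\beta)}\le\frac{D}{ez}.
\end{aligned}
$$

The second line uses $x_+\le e^{x-1}$. The third uses the operator Jensen inequality $\mathcal E^*(\ln h)\le\ln\mathcal E^*(h)$ for unital positive maps [13], and monotonicity of $\operatorname{Tr}\exp$. The fourth uses the Golden–Thompson inequality $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}(e^Ae^B)$ for Hermitian $A,B$ [14].

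On the other hand, $\operatorname{Tr}(\rho_0h)=\mathbb E[z^\tau]\le\varepsilon/(1-z)$. Concavity of the logarithm gives $-\operatorname{Tr}(\rho_0g)\ge\ln\big((1-z)/\varepsilon\big)$. ∎

*Proof of the lower bound in Theorem 2.3(c).* Take the second-order chain

$$p(R\mid LL)=\varepsilon,\qquad p(R\mid LR)=1,\qquad p(R\mid RR)=p(R\mid RL)=0. \tag{3}$$

Here $\Pr(\tau=t)=\varepsilon(1-\varepsilon)^{t-3}$ for $t\ge3$. Theorem 4.3 with $z=1-1/\Lambda$ gives

$$D\ge e(1-1/\Lambda)(\Lambda-\ln\Lambda)\ge e(\Lambda-\ln\Lambda-1).\qquad∎$$

### 4.4 Empirical transition matrices

**Corollary 4.4.** *Fix $k\ge2$. Estimate an order-$k$ chain from $N_s$ symbols by counting transitions cyclically. The fitted stationary chain always has a model with $O_k(\ln N_s)$ levels, and some data require $(e-o(1))\ln N_s$ levels.*

*Proof.* Every nonzero estimated probability is at least $1/N_s$, so Theorem 2.3(b) applies. For the data $RRL\cdots L$, the fitted chain satisfies the hypothesis of Theorem 4.3 with $\varepsilon=1/(N_s-k-1)$. ∎

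## 5. Discussion and limitations

### 5.1 What the embedding provides

The eigenvalue and matrix-logarithm tests in [1] detect the absence of a classical rate matrix. By Theorem 2.3, their failure never rules out a GKSL model with hidden levels.

The chain (3) shows that coherence and dissipation are both needed for the logarithmic cost.

- **Classical rates alone** fail in every finite dimension. The exponential of a rate matrix has a positive diagonal, so $RRR$ would occur.
- **A Hamiltonian alone** needs at least $(1+3\varepsilon)/(2\varepsilon)$ levels. In that case $M$ is doubly stochastic, so its stationary law is uniform on each closed class. Ergodicity of (3) then forces $1/D\le\Pr(R)=2\varepsilon/(1+3\varepsilon)$.

### 5.2 Limitations

**Constants.** The dependence on $\varepsilon$ is sharp up to a factor depending on the order. The power $n^{34}$ is crude, and the general construction is an existence proof rather than a fitting procedure.

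**Positive chains.** The lower bound uses forbidden words. We have not determined the optimal growth when all transition probabilities are strictly positive.

**Interpretation.** The periodic measurement is part of the model and disturbs the state. The model reproduces the stationary law at the sampling times, and asserts nothing about the oscillator between them. Whether a particular Duffing record has finite Markov order remains an empirical question.

## 6. Conclusion

Every stationary finite-state hidden Markov process is the exact stroboscopic record of one time-independent GKSL generator. For binary chains, three levels suffice at first order. At each fixed higher order, the worst case requires a number of levels logarithmic in the inverse of the smallest nonzero transition probability, and that number suffices.

## Appendix A. Proof of the mixing lemma

**Ancilla.** Put $d=bN$ and choose $s$ with $d\le2^s<2d$. Let $0<\xi<1$ be smaller than every entry of $W-\mathbb I/N$ inside a block. By Lemma 3.2, we can reset $s$ qubits to a product distribution $\alpha$ that gives the all-zero level $0$ the weight $1-\xi$.

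Let $Y=X\times\{0,1\}^s$, with labels inherited from $X$. Let $F$ be the stochastic matrix from $Y$ to $X$ that discards the ancilla. Let $J$ be the one from $X$ to $Y$ that appends an ancilla with law $\alpha$. Then $K_Y=FKJ$ is the tensor product of $K$ with the reset. It is therefore generated, by a channel $\mathcal E_Y$.

**Basis.** Name $b(N-1)$ of the nonzero ancilla levels $(p,l)$, where $1\le p\le b$ and $1\le l<N$. Let $p(x)$ be the position of $x$ in its block. Associate with $x$ the *group*

$$\{(x,0)\}\cup\{(x',(p(x),l)) : x'\text{ in the block of }x,\ 1\le l<N\}.$$

These groups are disjoint, have constant label, and contain at most $d$ elements. The remaining elements of $Y$ form singleton groups.

Let $q$ be any stochastic matrix with the block structure of $W$. In the group of $x$, define orthonormal vectors

$$\psi_0=|x,0\rangle,\qquad \psi_l=\sum_{x'}\sqrt{q(x,x')}\,|x',(p(x),l)\rangle\quad(1\le l<N).$$

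Take their $N$ discrete Fourier combinations as basis vectors. To complete the basis, use for each $l\ge1$ the Householder reflection of $\operatorname{span}_{x'}|x',(p(x),l)\rangle$ that sends the first coordinate vector to $-\psi_l$, and adjoin its other columns. This depends continuously on $q$, because $\psi_l$ has nonnegative coordinates.

We obtain an orthonormal basis $\{v_\beta\}$ of $\mathbb C^Y$, each vector supported in one group. Put $B(y,\beta)=|v_\beta(y)|^2$.

**Removing interference.** Choose $f:Y\to\{0,\dots,d-1\}$ injective on each group. Add a register indexed by $\mathbb Z_{d^2+1}$, whose Hamiltonian implements the permutation $c\mapsto dc$ in time $T$. Measure in the orthonormal basis

$$|\beta,c\rangle=\sum_y v_\beta(y)\,|y\rangle\,|c+f(y)\rangle,$$

with the label of the group of $v_\beta$.

A matrix element $\langle y_1'|\mathcal E_Y(|y_1\rangle\langle y_2|)|y_2'\rangle$ contributes to a transition probability only if $y_1,y_2$ share a group, $y_1',y_2'$ share a group, and

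$$d\,\big(f(y_1)-f(y_2)\big)\equiv f(y_1')-f(y_2')\pmod{d^2+1}.$$

The two sides differ by at most $d^2-1$, so they are equal. The right side has modulus less than $d$, so both vanish. Hence $y_1=y_2$ and $y_1'=y_2'$.

Summing over the final register value shows that $\beta$ is a Markov chain with transition matrix

$$B^{\mathsf T}K_YB=(B^{\mathsf T}F)\,K\,(JB).$$

The factor $B^{\mathsf T}F$ preserves labels. Consequently, the $\beta$-chain started from $\nu KJB$ has the same label process as the chain on $X$ with matrix $KW_q$ started from $\nu KW_q$, where

$$W_q=JBB^{\mathsf T}F .$$

**Exact tuning.** The element $(x,0)$ has squared overlap $1/N$ with each of its $N$ Fourier vectors, and no overlap with any other basis vector. Therefore

$$W_q=(1-\xi)\Big(\frac{\mathbb I}{N}+\Big(1-\frac1N\Big)q\Big)+\xi S(q),$$

where $S(q)$ is stochastic, has the same block structure, and is continuous in $q$. By the choice of $\xi$, the map

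$$q\longmapsto\frac{W-\xi S(q)-(1-\xi)\mathbb I/N}{(1-\xi)(1-1/N)}$$

sends the compact convex set of such stochastic matrices into itself. Brouwer's theorem gives a fixed point, and there $W_q=W$.

The record is thus a one-step shift of the given stationary label process, so it has the same law. The dimension is $|X|\,2^s(d^2+1)\le4|X|d^3$. ∎

## Appendix B. Construction of the hidden chain

An *edge* is a pair $e=(j,i)$ with $P_e=P_{ji}>0$. For each state $j$, choose $\varphi(j)$ with $P_{j\varphi(j)}\ge1/n$. Put

$$\theta=\frac1{8n},\qquad\delta=\frac1{8n^4}.$$

Let $m\ge4$ be the least power of two with $\theta^{m-1}\le\varepsilon^n$, so that $m=O(n\Lambda)$. Let $\omega_t\propto\theta^{t-1}$ be a probability distribution on $\{1,\dots,m\}$. It is a product distribution in the binary digits of $t-1$, so the reset to $\omega$ is generated by Lemma 3.2. We will use

$$\omega_1\ge\tfrac12,\qquad\sum_{t\ge2}\omega_t\le\theta,\qquad\omega_m\le\varepsilon^n .$$

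### B.1 Sites and transport

For an edge $e=(j,i)$, let $Z_e$ be the cycle of $\varphi$ that the orbit of $i$ eventually enters. For each $z\in Z_e$, create the following sites.

- **Line sites** $y_0(e,z),\dots,y_m(e,z)$, all labelled $z$.
- **Reservoir sites** $r_1(e,z),\dots,r_m(e,z)$, all labelled $z$.
- **A connector** from $y_m(e,z)$ to $y_0(e,z)$. It follows a shortest walk from $z$ to $j$, then the edge $e$, then $\varphi$ until it first reaches $z$. Each intermediate vertex of this walk is a new site, labelled by its state.

Write $u_0=y_m(e,z),u_1,\dots,u_\ell$ for the sites on the first part of the connector. Thus $\ell\le n-1$, and the connector leaves $u_\ell$ along $e$.

The matrix $K$ advances each connector by one step and acts on the other sites by

$$y_t(e,z)\to y_{t+1}(e,\varphi z)\quad(t<m),\qquad r_t(e,z)\to r_{t'}(e,\varphi z)\ \text{ with probability }\omega_{t'} .$$

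It is a permutation off the reservoirs. On the reservoir of each edge it is a permutation tensored with a reset. Hence $K$ is generated.

All moves out of a site $x$ follow one edge of $P$, denoted $\mathrm{out}(x)$. All moves into $x$ follow one edge, denoted $\mathrm{in}(x)$.

Call $y_t,r_t$ *inner* for $2\le t\le m-1$, and call all other sites *core*. There are at most $n^3$ pairs $(e,z)$, each with at most $2n+3\le4n$ core sites. So the core has at most $4n^4$ sites, and $|X|=O(n^4\Lambda)$.

### B.2 Weights

Give the core sites the weights

$$\lambda(u_l)=\delta\varepsilon^{\ell-l},\qquad\lambda(y_1)=\delta\theta,\qquad\lambda=\delta\ \text{ on all other core sites}.$$

Inner sites have weight zero. The total weight is at most $1/2$. For each edge $e$, increase the weight of $u_\ell$ in one connector belonging to $e$ until

$$\sum_{\mathrm{out}(x)=e}\lambda(x)=1 .$$

Then $\nu_j(x)=P_{\mathrm{out}(x)}\lambda(x)$ is a probability distribution on the core sites labelled $j$.

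Let $A$ be the stochastic matrix that redistributes the mass in each pair $\{y_t,r_t\}$, $1\le t\le m$, giving the fraction $a_t$ to $y_t$. It fixes all other sites. Take $a_1=a_m=1/2$, and for inner pairs take

$$a_t=\frac{\delta\theta\,\omega_{t+1}}{b_t},\qquad b_t=2\delta\omega_t+\delta\theta\,\mathbf 1_{t=2}.$$

Then $\theta^2/6\le a_t\le1/2$ for all $t$.

For each edge $(j,i)$, put

$$\sigma_{ji}=\big(\lambda\,\mathbf 1_{\mathrm{out}=(j,i)}\big)KA .$$

This is a probability distribution on sites with incoming edge $(j,i)$, and

$$\nu_jKA=\sum_iP_{ji}\,\sigma_{ji}. \tag{4}$$

Split it into its core and inner parts, $\sigma_{ji}=\sigma^{\rm c}_{ji}+\sigma^{\rm in}_{ji}$.

### B.3 Replacing inner mass by core mass

Write $[x]$ for a point mass. For signed measures, write $\zeta\sim\zeta'$ when $\zeta KA=\zeta'KA$. This relation preserves total mass. Within a fixed $(e,z)$,

$$[r_t]\sim[r_1],\qquad\sum_{t=1}^m\omega_t[y_{t-1}]\sim[r_1]. \tag{5}$$

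The second relation holds because, after $K$, both sides put mass $\omega_t$ in the $t$-th pair of $(e,\varphi z)$.

The measure $\sigma^{\rm in}_{ji}$ has one contribution from each $e$ such that $i\in Z_e$ and $j$ precedes $i$ on $Z_e$. The reservoir at $(e,j)$ has $\lambda$-weight $2\delta$, and $y_1$ has weight $\delta\theta$. So the $t$-th inner pair at $(e,i)$ receives mass $b_t$, and the contribution is

$$\sum_{t=2}^{m-1}\Big(\delta\theta\omega_{t+1}[y_t]+(b_t-\delta\theta\omega_{t+1})[r_t]\Big).$$

By (5), this is equivalent to the core measure

$$\kappa_{e,i}=c\,[r_1]-\delta\theta\big(\omega_1[y_0]+\omega_2[y_1]\big),$$

where

$$c=\delta\theta+\sum_{t=2}^{m-1}(b_t-\delta\theta\omega_{t+1})\le4\delta\theta=\frac{\delta}{2n}\le\frac{\nu_i(r_1)}2 .$$

Define $\mu_{ji}=\nu_i-\sum_e\kappa_{e,i}$, summing over the same edges $e$. Then

$$\mu_{ji}\ge\tfrac12\nu_i,\qquad\mu_{ji}+\sigma^{\rm in}_{ji}\sim\nu_i . \tag{6}$$

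In particular, $\mu_{ji}$ and $\sigma^{\rm c}_{ji}$ have the same positive total mass, which we denote $|\sigma^{\rm c}_{ji}|$.

### B.4 The mixing matrix

We claim that every core site $x$ labelled $i$ satisfies

$$\sigma_{ji}(x)\le64n^6\,\nu_i(x). \tag{7}$$

We may assume $\mathrm{in}(x)=(j,i)$, since otherwise the left side is zero. There are three cases.

- If $x=u_l$ with $l\ge1$, then $\sigma_{ji}(x)=\lambda(u_{l-1})=\delta\varepsilon^{\ell-l+1}\le\nu_i(x)$.
- If $x=u_0=y_m$, then $\sigma_{ji}(x)=\delta\omega_m\le\delta\varepsilon^n\le\nu_i(x)$.
- Otherwise $\mathrm{out}(x)$ is a $\varphi$-edge. Then $\nu_i(x)\ge\delta\theta/n=1/(64n^6)$, while $\sigma_{ji}(x)\le1$.

Put $w=1/(256n^6)$. By (6) and (7), $\mu_{ji}-w\sigma^{\rm c}_{ji}\ge\nu_i/4$, which is strictly positive on the core sites labelled $i$.

Let $W_*$ fix the inner sites. For a core site $x$ with $\mathrm{in}(x)=(j,i)$, set

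$$W_*(x,\cdot)=w[x]+\frac{\mu_{ji}-w\sigma^{\rm c}_{ji}}{|\sigma^{\rm c}_{ji}|}.$$

This is a stochastic matrix, and $\sigma^{\rm c}_{ji}W_*=\mu_{ji}$.

Set $W=AW_*$. Its blocks are the inner pairs and, for each label, the core sites with that label. All entries inside blocks are positive. The diagonal entries exceed $w/2$ on the core and are at least $\theta^2/6>w/2$ on inner sites. Hence $W$ is $(4n^4,512n^6)$-mixing.

### B.5 Exactness of the label process

Put $\nu_{ji}=\sigma_{ji}W_*=\mu_{ji}+\sigma^{\rm in}_{ji}$. This is a probability distribution on sites labelled $i$, and $\nu_{ji}\sim\nu_i$ by (6). By (4), every probability distribution $\zeta\sim\nu_j$ satisfies

$$\zeta KW=\sum_iP_{ji}\,\nu_{ji}.$$

Start the chain from $\sum_j\pi_j\nu_j$, where $\pi$ is stationary for $P$. By induction, the conditional law of the site, given any label history ending in $j$, is equivalent to $\nu_j$. The next label is therefore $i$ with probability $P_{ji}$, whatever the earlier history. The labels form the stationary $P$-chain, which proves Proposition 3.4. ∎
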